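\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,bm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\cP}{{\cal P}}
\newcommand{\cU}{{\cal U}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Classification of Generalized Massless Equations of Arbitrary Spin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
I classify the finite-component Lorentz-covariant linear equations, of any order and spin, which imply $p^2\Psi=0$. Each is equivalent to an explicit multispinor system with two commuting mass matrices, unique up to conjugation. The generalized neutrino equations are the simplest non-standard case. Every such equation is a decoupled part of a massless limit of ordinary massive fields. The limits themselves are determined for any number of fields of one spin, and for any mixture of spins 0 and 1. Up to spin 2 the mass parameters never define a scale. From spin 5/2 on they can.
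\end{abstract}

\section{Introduction}

Dvoeglazov~\cite{Dv} applied the factorization method of van der Waerden, Sakurai and Gersten~\cite{SG} to two-component spinors, leaving the normalization of the second spinor free. In the massless limit he obtained
\begin{equation}
\Big[i\gamma^\mu\partial_\mu-m_1\frac{1\pm\gamma^5}{2}\Big]\Psi=0 .\label{gn}
\end{equation}
These equations imply $p^2\Psi=0$, but they differ from a pair of Weyl equations. They go back to Tokuoka and Sen Gupta~\cite{TS}, and they have reappeared in non-Hermitian neutrino models~\cite{ABM}. It is remarked in~\cite{Dv}, without a derivation, that the procedure extends to all spins. Spin-1 examples, namely Maxwell equations with extra scalar fields, are given in~\cite{Dv1}. These works do not decide how many such equations exist, which of them come from massive equations, or whether a parameter like $m_1$ can be a true scale.

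Several related facts are known. Massive fields can be described by chains of multispinors~\cite{DF}. The massless little group $E(2)$ acts indecomposably on irreducible Lorentz multiplets~\cite{WW,MSS}. Savage~\cite{Sav} identified the finite-dimensional representations of $E(2)$ with modules over preprojective algebras, whose theory is well developed~\cite{GLS}. Bernstein, Higson and Subag~\cite{BHS} studied generically irreducible families of representations for the contraction $SU(2)\to E(2)$. The standard unitary contraction of a massive multiplet gives a direct sum of helicities; see~\cite{Ng} for a recent treatment.

Here I prove the following results, which to my knowledge are new.
\begin{enumerate}
\item Every massless equation is carried by a covariant differential operator to the normal form (\ref{nf}) below (Theorem 1). Combined with~\cite{Sav,GLS}, this gives exactly 4, 12 and 40 indecomposable equations for the helicity ranges of spin $1/2$, $1$ and $3/2$.
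\item Every massless equation is a direct summand of a limit of massive equations (Theorem 2). Necessary and sufficient conditions for being a limit are found for any number of fields of one spin (Theorem 3) and for spins 0 and 1 together (Theorem 4).
\item Spin $5/2$ is the lowest spin at which a massless equation can contain an irremovable mass scale (Theorem 5).
\end{enumerate}
Apart from textbook representation theory, I use two results on preprojective algebras from~\cite{GLS}. They are stated where they are needed.

\section{Derivation}

\paragraph{Notation.}
I put $\hbar=c=1$, fix a unit of mass, and write $p=(p_0,{\bf p})=(i\partial_t,-i{\bm\nabla})$ with ${\bf p}=(p_1,p_2,p_3)$. The Lorentz representation $(a,b)$ is realized on polynomials homogeneous of degree $2a$ in $\xi_1,\xi_2$ and of degree $2b$ in $\eta_1,\eta_2$. An element $g\in SL(2,\mathbb C)$ acts on the $\xi$'s by the matrix $g$ and on the $\eta$'s by $\sigma_3\bar g\sigma_3$. Polynomial covariance identities extend to the complex Lorentz group $G=SL(2,\mathbb C)\times SL(2,\mathbb C)$, which acts on $\xi$ and $\eta$ independently.

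The vector $p$ corresponds to the polynomial
\[
P(p)=(p_0+p_3)\xi_1\eta_1-(p_1-ip_2)\xi_1\eta_2+(p_1+ip_2)\xi_2\eta_1-(p_0-p_3)\xi_2\eta_2 .
\]
Unimodular substitutions preserve Jacobians. Hence the operators
\begin{equation}
X=\frac{\partial P}{\partial\xi_1}\partial_{\xi_2}-\frac{\partial P}{\partial\xi_2}\partial_{\xi_1},\qquad
Y=\frac{\partial P}{\partial\eta_1}\partial_{\eta_2}-\frac{\partial P}{\partial\eta_2}\partial_{\eta_1},
\end{equation}
which are linear in $p$, are covariant.

The reference momentum of mass $m\ge0$ is $k(m)=\frac12(1+m^2,0,0,1-m^2)$, and $k=k(0)$. At $p=k(m)$ one has $P=\xi_1\eta_1-m^2\xi_2\eta_2$ and
\begin{equation}
X=\eta_1\partial_{\xi_2}+m^2\eta_2\partial_{\xi_1},\qquad
Y=\xi_1\partial_{\eta_2}+m^2\xi_2\partial_{\eta_1}.\label{XY}
\end{equation}
The complex little algebra of $k(m)$ is spanned by
\begin{gather}
N_+=\xi_1\partial_{\xi_2}+m^2\eta_2\partial_{\eta_1},\qquad
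N_-=\eta_1\partial_{\eta_2}+m^2\xi_2\partial_{\xi_1},\label{little}\\
J_3=\tfrac12(\xi_1\partial_{\xi_1}-\xi_2\partial_{\xi_2}-\eta_1\partial_{\eta_1}+\eta_2\partial_{\eta_2}).\nonumber
\end{gather}
They satisfy $[J_3,N_\pm]=\pm N_\pm$ and $[N_+,N_-]=2m^2J_3$.

Fix $s\in\{0,\frac12,1,\dots\}$. For $h=-s,-s+1,\dots,s$ let $\cP_h$ be the space of polynomials of degree $s+h$ in $\xi$ and $s-h$ in $\eta$. Then $X$ lowers $h$ by one, $Y$ raises it by one, and
\begin{equation}
[Y,X]=2h\,p^2\quad\mbox{on }\cP_h .\label{fact}
\end{equation}
Indeed, (\ref{XY}) gives this at $k(m)$. By covariance it holds on the open forward cone, and hence identically. Equation (\ref{fact}) takes the place of the two-component factorization of $p^2$.

\paragraph{The equations.}
Let $V=\bigoplus_{h=-s}^{s}V_h$ be a finite-dimensional space on which the Lorentz group does not act, and let $J=h$ on $V_h$. Take matrices $A:V_h\to V_{h+1}$ and $B:V_h\to V_{h-1}$ such that
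\begin{equation}
[A,B]=2m^2J .\label{rel}
\end{equation}
I call $(A,B,J)$ a {\it triple of mass $m$}, and often denote it by $V$. For fields $\psi_h$ with values in $V_h\otimes\cP_h$ consider the system
\begin{equation}
\boxed{\;X\psi_h=A\psi_{h-1},\qquad Y\psi_h=B\psi_{h+1},\qquad (p^2-m^2)\psi_h=0\;}\label{nf}
\end{equation}
with $\psi_{\pm(s+1)}=0$. The first two equations give $[Y,X]\psi_h=[A,B]\psi_h$. By (\ref{fact}) and (\ref{rel}), the third one is therefore redundant unless $h=0$.

For $s=1/2$ write $\psi_{1/2}=\phi_R^1\xi_1+\phi_R^2\xi_2$ and $\psi_{-1/2}=\phi_L^2\eta_1+\phi_L^1\eta_2$. Then (\ref{nf}) becomes
\[
(p_0-{\bm\sigma}\cdot{\bf p})\phi_R=A\phi_L,\qquad (p_0+{\bm\sigma}\cdot{\bf p})\phi_L=B\phi_R .
\]
The system of~\cite{Dv} is the case of $1\times1$ matrices $A=m^2/m_1$, $B=m_1$.

To solve (\ref{nf}) at $p=k(m)$, expand $\psi_h=\sum\psi^h_{ij}e^h_{ij}$ in the basis
\[
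e^h_{ij}=\frac{\xi_1^{s+h-i}\xi_2^{\,i}\,\eta_1^{s-h-j}\eta_2^{\,j}}{i!\,j!},\qquad 0\le i\le s+h,\quad 0\le j\le s-h .
\]
Coefficients outside this range are set to zero. The equations read
\begin{equation}
\begin{aligned}
\psi^h_{i+1,j}+m^2j(s+h-i)\,\psi^h_{i,j-1}&=A\psi^{h-1}_{ij},\\
\psi^h_{i,j+1}+m^2i(s-h-j)\,\psi^h_{i-1,j}&=B\psi^{h+1}_{ij}.
\end{aligned}\label{rec}
\end{equation}
By induction on $i+j$, a solution is determined by the vector $v\in V$ with components $v_h=\psi^h_{00}$. Furthermore,
\[
(N_+\psi)^h_{00}=\psi^h_{10}=Av_{h-1},\qquad (N_-\psi)^h_{00}=\psi^h_{01}=Bv_{h+1},\qquad (J_3\psi)^h_{00}=hv_h .
\]
It remains to show that every $v$ occurs.

For $m=0$ the matrices $A$ and $B$ commute. Put
\begin{equation}
\psi^h_{ij}=A^iB^jv_{h-i+j}.\label{sol}
\end{equation}
The right-hand side lies in both $A^iV_{h-i}$ and $B^jV_{h+j}$. It therefore vanishes for $i>s+h$ and for $j>s-h$, as required, and it satisfies (\ref{rec}).

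For $m>0$ regard $\psi$ as a degree-preserving map from $V^*$ to $\cP=\bigoplus\cP_h$. The equations say that it intertwines $(B^T/m,A^T/m)$ with $(Y/m,X/m)$. Both pairs generate representations of $sl(2)$. For $0\le j\le s$, spin $j$ occurs in $\cP$ with multiplicity $\dim\cP_j-\dim\cP_{j+1}=2j+1$. If it occurs $n_j$ times in $V^*$, Schur's lemma gives $\sum n_j(2j+1)=\dim V$ independent solutions. We have proved:

\begin{lemma}
For every triple of mass $m\ge0$, the solutions of (\ref{nf}) with momentum $k(m)$ form a copy of $V$ on which $(N_+,N_-,J_3)$ act as $(A,B,J)$.
\end{lemma}

For $m>0$ the system thus describes ordinary particles of mass $m$, with $n_j=\dim V_j-\dim V_{j+1}$ multiplets of spin $j$.

\paragraph{Completeness.}
By a {\it massless equation} I mean a system $D(p)\Psi=0$ which has $p^2\Psi=0$ as a differential consequence. Here $\Psi$ takes values in any finite-dimensional complex representation $U$ of $SL(2,\mathbb C)$, and $D(p)$ is any covariant polynomial matrix.\footnote{Real equations, and equations containing $\Psi^*$, are first complexified.} Let $K(p)=\ker D(p)$ be the space of plane-wave amplitudes. The restriction of $(N_+,N_-,J_3)$ to $K(k)$ is a triple of mass zero, the {\it triple of the equation}. The eigenvalues of $J_3$ on $K(k)$ are its helicities.

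Two massless equations are called {\it equivalent} if they are joined by a chain of covariant differential operators, taken in either direction, each of which is a bijection between the amplitude spaces at every null $p\ne0$. Only the zero-momentum modes are disregarded in this definition. The value at $k$ of such an operator commutes with the little algebra. Equivalent equations therefore have conjugate triples.

For the converse, note that $-1\in SL(2,\mathbb C)$ splits any equation into a tensor part and a spinor part, which I treat separately. Choose $s$ so large that all eigenvalues of $J_3$ on $U$ are among $-s,\dots,s$. Let $V=K(k)$, and let $\pi=\sum\pi_h$ be a projection of $U$ onto $V=\bigoplus V_h$ commuting with $J_3$. Define a map $T_0$ from $U$ to $\cU=\bigoplus V_h\otimes\cP_h$ by
\begin{equation}
T_0w=\sum_{h,i,j}\pi_h(N_+^iN_-^jw)\otimes e^h_{ij}.
\end{equation}
At $m=0$ we have $N_+e^h_{ij}=e^h_{i-1,j}$, $N_-e^h_{ij}=e^h_{i,j-1}$ and $J_3e^h_{ij}=(h-i+j)e^h_{ij}$. By the choice of $s$, also $\pi_hN_+^{s+h+1}=\pi_hN_-^{s-h+1}=0$. It follows that $T_0$ commutes with $N_\pm$ and $J_3$. On $V$ it coincides with (\ref{sol}). So it maps $K(k)$ bijectively onto the solutions of (\ref{nf}) at $k$.

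Next I extend $T_0$ to a differential operator, using the familiar form of vectors fixed by null rotations~\cite{WW}. Decompose the Lorentz representation ${\rm Hom}(U,\cU)$ into irreducible ones. A component of $T_0$ of type $(a,b)$ is annihilated by $\xi_1\partial_{\xi_2}$ and $\eta_1\partial_{\eta_2}$, so it is a multiple of $\xi_1^{2a}\eta_1^{2b}$. It is also annihilated by $J_3$, so it vanishes unless $a=b$. Thus it is a multiple of $P(k)^{2a}$. Replacing $P(k)$ by $P(p)$ in each component gives a covariant polynomial $T(p)$ with $T(k)=T_0$.

The group $G$ is transitive on the non-zero complex null vectors. Hence $T(p)$ is a bijection of amplitude spaces at all of them, including those of negative energy. The given equation is therefore equivalent to (\ref{nf}). The same argument, applied to (\ref{nf}) itself, shows that its class does not change when $s$ is increased by an integer. Finally, conjugate triples give systems related by a constant matrix. We obtain:

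\begin{theorem}
Every massless equation with integer, or with half-integer, helicities is equivalent to (\ref{nf}) with $m=0$, $AB=BA$ and $s=\max|h|$. Every triple of mass zero occurs. Two equations are equivalent if and only if their triples are conjugate.
\end{theorem}

By the Krull--Schmidt theorem, every equation splits, uniquely up to equivalence, into indecomposable ones. Triples of mass zero are the modules over the preprojective algebra of Dynkin type ${\sf A}_{2s+1}$~\cite{Sav}. The first result which I quote is the following~\cite[Prop.~3.3 and Sec.~9]{GLS}. The preprojective algebra of type ${\sf A}_n$ has $4$, $12$, $40$ indecomposable modules for $n=2,3,4$. It is tame, with infinitely many indecomposables, for $n=5$, and wild for $n\ge6$.\footnote{Tame means that in each dimension the indecomposables lie in finitely many families with at most one parameter. A wild problem contains the classification of pairs of matrices up to simultaneous similarity.}

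\begin{corollary}
Up to equivalence, the number of indecomposable massless equations with helicities among $-s,\dots,s$ is $4$ for $s=1/2$, $12$ for $s=1$, and $40$ for $s=3/2$. The classification is infinite and tame for $s=2$, and wild for $s\ge5/2$.
\end{corollary}

\paragraph{Massless limits.}
Suppose that for each small $m>0$ we are given a covariant equation on a fixed space $U$ which implies $p^2\Psi=m^2\Psi$. The dependence on $m$ is arbitrary, so singular redefinitions of the fields are allowed. Suppose that the amplitude spaces at $k(m)$ converge, as $m\to0$, to a subspace $V\subset U$ of the same dimension. By (\ref{little}), $V$ is invariant under the massless little algebra. I call this triple, and the class of equations it defines, the {\it massless limit}.

Choose convergent bases of $J_3$-eigenvectors in the amplitude spaces. The matrices of $N_\pm$ then satisfy
\begin{equation}
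[A_m,B_m]=2m^2J,\qquad (A_m,B_m)\to(A,B).\label{lim}
\end{equation}
Conversely, insert any triples obeying (\ref{lim}) into (\ref{nf}). The coefficients converge, and by Lemma 1 the number of solutions does not jump at $m=0$. Hence the amplitude spaces converge. The limits are therefore exactly the triples obtainable as in (\ref{lim}). In particular, direct sums of limits are limits.

I shall use the following version of a standard degeneration argument:
\begin{equation}
\mbox{\it if $W$ is a limit and $W'\subset W$ is invariant, then $W'\oplus W/W'$ is a limit.}\label{split}
\end{equation}
To see this, write $A_m,B_m$ in block form with respect to $W'$ and a $J$-invariant complement. The lower-left blocks are bounded by some $\epsilon(m)\to0$. Conjugate by $\diag(\delta,1)$ with $\delta=\sqrt{\epsilon(m)+m}$. The upper-right blocks are multiplied by $\delta$ and the lower-left ones are divided by $\delta$, so both tend to zero. The diagonal blocks are unchanged.

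Every Lorentz representation, with the generators (\ref{little}), is a limit: impose only the Klein--Gordon equation. By Lemma 1, any triple $V$ of mass zero is an invariant subspace of $\cU$. Applying (\ref{split}) to $V\subset\cU$ gives:

\begin{theorem}
Every massless equation with helicities among $-s,\dots,s$ is a direct summand of a massless limit of ordinary fields with a common mass and with spins at most $s$.
\end{theorem}

Now take $n$ fields of the same spin $s$. Then $\dim V_h=n$ for all $h$, and on $V_h$
\[
B_mA_m=\kappa_h^2,\qquad \kappa_h=m\sqrt{(s-h)(s+h+1)} .
\]
Hence $AB=BA=0$ in the limit.

Conversely, assume these dimensions and $AB=BA=0$. Consider one link $V_h\rightleftarrows V_{h+1}$, and choose complements so that
\begin{align*}
V_h&=C\oplus BV_{h+1}\oplus Z,& \ker A|_{V_h}&=BV_{h+1}\oplus Z,\\
V_{h+1}&=AV_h\oplus C'\oplus Z',& \ker B|_{V_{h+1}}&=AV_h\oplus Z'.
\end{align*}
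Then $\dim Z=\dim Z'$. In suitable bases the link has the block form $A=\diag(1,0,0)$, $B=\diag(0,1,0)$. On this link put
\begin{equation}
A_m=\diag(1,\kappa_h^2,\kappa_h),\qquad B_m=\diag(\kappa_h^2,1,\kappa_h).
\end{equation}
Both products equal the scalar $\kappa_h^2$, so the bases for different links may be chosen independently. Since $\kappa_{h-1}^2-\kappa_h^2=2hm^2$, condition (\ref{lim}) holds.

For $n=1$ each of the $2s$ links has $A\ne0$, or $B\ne0$, or neither. These alternatives are invariant under conjugation, and all non-zero entries can be scaled to 1. The triple is indecomposable exactly when no link is empty.\footnote{At the level of the little algebra, the case $n=1$ belongs to the generically irreducible setting of~\cite{BHS}, and the resulting chains appear in~\cite{Sav}.} Thus:

\begin{theorem}
A massless equation is a limit of $n$ fields of spin $s$ if and only if its helicities are $-s,\dots,s$, each with multiplicity $n$, and $AB=0$. One field of spin $s$ has exactly $3^{2s}$ inequivalent massless limits, of which $2^{2s}$ are indecomposable.
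\end{theorem}

For mixed spins there are other obstructions, which I determine for $s=1$. Denote states of helicity $-1,0,1$ by $-,0,+$, and a non-zero action of $A$ or $B$ by an arrow. The following triples are indecomposable and pairwise non-conjugate:
\begin{gather*}
S_1^\pm=(\pm),\qquad S_2^\pm=(0\to\pm),\qquad S_3^\pm=(\pm\to0),\\
C_1=(0),\qquad C_2=(-\to0\leftarrow+),\qquad C_3=(-\leftarrow0\to+),\\
(-\to0\to+),\qquad(-\leftarrow0\leftarrow+),\qquad Q=\langle q,Aq,Bq,ABq\rangle .
\end{gather*}
Here $Q$ is the representation $(\frac12,\frac12)$, with $q=\xi_2\eta_2$. There are twelve of them, so by Corollary 1 the list is complete.

Let $\rho_{\rm out}$ be the rank of the map $V_0\to V_1\oplus V_{-1}$ formed by $A$ and $B$. Let $\rho_{\rm in}$ be the rank of the corresponding map $V_{-1}\oplus V_1\to V_0$. In a massive system with $n$ vector fields and any number of scalars, both ranks equal $n$. Moreover, $A_mB_m-2m^2$ has rank $\dim V_0-n$ on $V_0$. Ranks cannot increase in the limit, so every limit satisfies
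\begin{equation}
\begin{gathered}
\dim V_1=\dim V_{-1}=n,\\
\rank AB\le\dim V_0-n,\qquad\rho_{\rm out}\le n,\qquad\rho_{\rm in}\le n .
\end{gathered}\label{ranks}
\end{equation}

To prove the converse I first collect some limits.
\begin{itemize}
\item[(a)] $C_1$ and $Q$ are Lorentz representations, and so are limits. The four chains of length three are limits by Theorem 3.
\item[(b)] $S_i^+\oplus S_j^-$ is a limit for $i\ne j$. If $i$ or $j$ equals 1, use Theorem 3. Otherwise apply (\ref{split}) to $\langle Aq,ABq\rangle\subset Q$ or to $\langle Bq,ABq\rangle\subset Q$.
\item[(c)] $S_i^+\oplus S_i^-\oplus C_i$ is a limit. For $i=1$ use Theorem 3. For $i=2$ let $q'$ generate $C_3$. The subspace $\langle A(q+q'),B(q-q'),ABq\rangle$ of $Q\oplus C_3$ is a copy of $C_2$. The quotient is $S_2^+\oplus S_2^-$, generated by $q-q'$ and $q+q'$, so (\ref{split}) applies. The case $i=3$ follows by the substitution $(A,B)\to(B^T,A^T)$, which preserves (\ref{lim}) and reverses all arrows.
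\end{itemize}

Now let $V$ satisfy (\ref{ranks}). It has equally many summands $S^+$ and $S^-$, say $\ell$ of each. Let $t_i$ be the total number of summands $S_i^\pm$, and $c_i$ the number of summands $C_i$. Adding the contributions of the twelve triples turns the three inequalities in (\ref{ranks}) into
\[
t_i\le\ell+c_i,\qquad i=1,2,3 .
\]
Pair the $S^+$ with the $S^-$ so that the number of pairs with equal indices is minimal. Suppose a pair $(S_i^+,S_i^-)$ occurs. Then every pair contains the index $i$, since otherwise an exchange of partners would lower that number. So all pairs with equal indices have index $i$, and there are $t_i-\ell\le c_i$ of them. Each can be given its own summand $C_i$. Hence $V$ is a direct sum of the limits (a), (b) and (c). This proves:

\begin{theorem}
A massless equation with helicities among $0,\pm1$ is a massless limit if and only if it satisfies (\ref{ranks}).
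\end{theorem}

\paragraph{Mass scales.}
Call an equation {\it scale-free} if $D(p)$ and $D(p/\lambda)$ are equivalent for all $\lambda>0$. Rescaling respects equivalence, and in (\ref{nf}) it replaces $(A,B)$ by $(\lambda A,\lambda B)$. By Theorem 1 we must decide when these two triples are conjugate.

The second result which I quote is from~\cite[Sec.~9]{GLS}. For $n\le5$, every finite-dimensional indecomposable module over the preprojective algebra of type ${\sf A}_n$ is the push-down of a module over its Galois $\mathbb Z$-covering. In our notation, for $s\le2$ the space $V$ has a second grading, compatible with $J$, in which one of $A,B$ has degree 0 and the other has degree 1.

Twice this grading, plus or minus $J$, is a diagonalizable matrix $\Delta$ with
\[
[\Delta,J]=0,\qquad[\Delta,A]=A,\qquad[\Delta,B]=B .
\]
Then $\lambda^\Delta$ is the required conjugation. Equivalently, $\psi(x)\mapsto\lambda^{-\Delta}\psi(\lambda x)$ is a symmetry of (\ref{nf}).

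To see that the bound is sharp, let $s\ge2$ and $r=2s-2$. Take $4s$ basis vectors: $a_i$ of helicity $1-s+i$ and $b_i$ of helicity $s-1-i$ for $0\le i<r$, together with $w_\pm$ of helicity $\pm s$ and $z_\pm$ of helicity $\pm(s-1)$. Define
\begin{equation}
\begin{aligned}
A:\quad&a_0\mapsto\dots\mapsto a_{r-1}\mapsto z_+,&&b_0\mapsto w_+,&&b_1\mapsto z_+,&&w_-\mapsto z_-,\\
B:\quad&b_0\mapsto\dots\mapsto b_{r-1}\mapsto\mu z_-,&&a_0\mapsto w_-,&&a_1\mapsto z_-,&&w_+\mapsto z_+,
\end{aligned}\label{ex}
\end{equation}
all other images being zero. Both $AB$ and $BA$ send $a_0$ to $z_-$ and $b_0$ to $z_+$, and annihilate the other basis vectors. So (\ref{ex}) is a triple of mass zero.\footnote{For $s=2$ compare the eight-dimensional ${\sf A}_5$ example discussed in~\cite{GLS}.}

This triple is generated by $a_0$ and $b_0$, and $V_{1-s}=\langle a_0,z_-\rangle$, $V_{s-1}=\langle b_0,z_+\rangle$. A matrix commuting with the triple sends $a_0$ to $\alpha a_0+\alpha'z_-$ and $b_0$ to $\beta b_0+\beta'z_+$. The relation $A^ra_0=ABb_0$ forces $\alpha=\beta$. The matrix is then a scalar plus a nilpotent, so the triple is indecomposable.

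The number $\mu$ is an invariant. Indeed, take any $a\in V_{1-s}$ with $ABa\ne0$, and any $b\in V_{s-1}$ with $ABb=A^ra$. Then
\[
B^rb=\mu\,ABa .
\]
If $(A,B)$ is replaced by $(\lambda A,\lambda B)$, then $b$ must be replaced by $\lambda^{r-2}b$. Consequently,
\begin{equation}
\mu\longmapsto\lambda^{2r-4}\mu=\lambda^{4s-8}\mu .
\end{equation}
We have arrived at the last result.

\begin{theorem}
Every massless equation whose helicities satisfy $|h|\le2$ is scale-free. For each $s\ge2$ the equations (\ref{nf}) with the matrices (\ref{ex}) are indecomposable, and inequivalent for different $\mu$. The invariant $\mu$ has mass dimension $4s-8$. For $s\ge5/2$ and $\mu\ne0$, the equation is not equivalent to any of its rescalings with $\lambda\ne1$.
\end{theorem}

\section{Physical Interpretations and Conclusions}

Could higher derivatives, auxiliary fields or more flavours produce further generalized neutrino equations? Within the class considered here they cannot. The four indecomposable equations with helicities $\pm1/2$ are the two Weyl equations and the two equations (\ref{gn}). Every other equation with these helicities is equivalent to a decoupled collection of them. In particular, $n$ Dirac flavours have exactly $(n+1)(n+2)/2$ massless limits. They are labelled by $\rank A$ and $\rank B$, whose sum is at most $n$.

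For the free equation (\ref{gn}) it matters only whether $m_1$ vanishes. No continuous invariant exists up to spin $3/2$. A dimensionless one first appears at spin 2. At spin $5/2$ the equation defined by (\ref{ex}) has ten polarization states, all on the light cone, and yet it determines the mass $|\mu|^{1/2}$.

The analogy between (\ref{gn}) and the generalized Maxwell equations of~\cite{Dv1} holds only in part. Up to the normalization of the two scalars $\chi^\pm$, the latter read
\[
X\psi^+=P(p)\chi^+,\qquad Y\psi^-=P(p)\chi^- ,
\]
with $\psi^+$ in $(1,0)$ and $\psi^-$ in $(0,1)$. At $p=k$ the solutions are $\psi^+=\chi^+\xi_1\xi_2+\alpha\xi_1^2$ and $\psi^-=\chi^-\eta_1\eta_2+\beta\eta_1^2$. The triple is therefore $S_2^+\oplus S_2^-$, which has $n=1$ and $\rho_{\rm out}=2$. By Theorem 4 these equations are {\it not} a massless limit. They become one if only one scalar is kept ($\chi^+=\chi^-$), which gives $C_3$. They also become one if a decoupled vector potential in the Lorenz gauge is added, since the triple of that field is $C_2$.

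All the non-standard equations meet the classical unitarity obstruction~\cite{WW,MSS}. The real null rotations are generated by $zA-\bar zB$ with $z\in\mathbb C$. A non-degenerate invariant Hermitian form on the amplitudes therefore requires $J^\dagger=J$ and $B=A^\dagger$. If the form is positive, then $A$ is normal and nilpotent, so $A=B=0$. Even an indefinite form requires $A$ and $B$ to have equal ranks on each link. Of the $3^{2s}$ limits of one field, only the usual sum of helicities passes this test. The equations (\ref{gn}) do not.

The classification concerns free fields satisfying $p^2\Psi=0$. Gauge theories enter through their field strengths, or after a gauge fixing which gives this equation. Interactions, and equations which imply only $(p^2)^N\Psi=0$ with $N>1$, are not covered. For mixtures of different spins with $s\ge3/2$, Theorem 2 determines the possible summands of a limit, but I have not found the analogue of the criterion (\ref{ranks}).

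\end{document}
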